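# Tight Bounds on Chain Length and Adaptivity for Matroid Prophet Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two standard approaches to Matroid Prophet Inequalities spend different resources. The algorithm of Kleinberg and Weinberg posts new prices after every acceptance. Online Contention Resolution Schemes (OCRS), including the sample-based ones, keep their prices fixed, but split the matroid along a chain of logarithmic length.

We determine the trade-off between these resources up to constant factors. On matroids of rank $\rho$, the best competitiveness attainable with a chain of length $k$ and $u\le\rho$ price vectors is $\Theta(\min\{1,k/\log(2\rho/u)\})$. Hence, constant competitiveness needs $\Omega(\rho)$ price vectors if there is no chain, and a chain of length $\Omega(\log\rho)$ if prices are static. For static prices without a chain, the answer is $\Theta(1/\log\rho)$, even in random order. This closes a gap left by Feldman, Svensson, and Zenklusen.

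We also study selectability against the almighty adversary. No OCRS based on a deterministic chain can guarantee $0.3471$, which is below the single-item value $1/\mathrm e$. On the other hand, subsampling alone always achieves $1/3$ on average over the elements. The optimal per-element constant remains open.

## 1 Introduction

In a Matroid Prophet Inequality, the elements of a matroid $M=(N,\mathcal I)$ arrive one at a time and reveal independent non-negative values. An algorithm that knows the distributions must irrevocably accept or reject each element, and keep the accepted set independent. It is *$c$-competitive* if its expected value is at least $c\cdot\mathrm{OPT}$, where $\mathrm{OPT}$ is the expected maximum value of an independent set. We denote the rank of $M$ by $\rho$, and let $n=|N|$.

Kleinberg and Weinberg [KW12] obtained the optimal competitiveness of $1/2$ with prices that depend on the accepted set. Their algorithm may thus use $\rho$ different price vectors. With a single price vector, the known guarantee is $\Omega(1/\log\rho)$ [CHMS10], and Feldman, Svensson, and Zenklusen [FSZ21] showed that one cannot beat $O(\log\log n/\log n)$. Static prices do give a constant for special classes such as graphic and laminar matroids (see [CGKM20, Jia26] and references therein).

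Online Contention Resolution Schemes [FSZ21] get around this impossibility by refusing some feasible elements. An OCRS is given a point $x$ in the matroid polytope $P_M$. It sees, in adversarial order, a random set $R(x)$ that contains each element $e$ independently with probability $x_e$. It is *$c$-selectable* if each element is accepted with probability at least $c$ when it belongs to $R(x)$.

The scheme of [FSZ21] fixes a nested sequence of sets, called a spanning chain, and runs greedy in the minors between consecutive sets. It is $1/4$-selectable against the *almighty adversary*, who knows $R(x)$ and all random choices of the algorithm. The sample-based schemes of Fu et al. [FLT+24] and of Feldman, Svensson, and Zenklusen [FSZ25] learn such a chain one link at a time. In [FSZ25], the $\log\rho$ factor in the sample complexity is the length of the chain.

Several neighboring questions have recently been settled. These include the Matroid Secretary Conjecture [Sin26], single-sample prophet inequalities [ABH+26, Ope26], and the optimal prophet inequality against the almighty adversary [ABHM26]. We consider two questions that these results leave open. Can the chain be shortened, or replaced by a few price changes? And can spanning chains reach selectability $1/\mathrm e$, which is optimal for greedy schemes on a single item [Liv22]?

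We answer the first question up to constant factors. A *$(k,u)$-rule* uses a chain of length at most $k$ and at most $u$ price vectors, which it may choose adaptively (see Definition 2.1). A $(1,u)$-rule is an ordinary posted-price mechanism, and a $(1,1)$-rule posts static prices.

**Theorem 1.1.** *Let $k\ge1$ and $1\le u\le\rho$. The best competitiveness that randomized $(k,u)$-rules can guarantee on all matroids of rank $\rho$ is*
$$\Theta\Big(\min\Big\{1,\ \frac{k}{\log(2\rho/u)}\Big\}\Big).$$
*The guarantee holds for every fixed arrival order, even if it is unknown. The impossibility holds for a known order and a matroid representable over $\mathbb R$.*

Thus, both [KW12] and the chain-based schemes are optimal, up to constants, in the resource that they use. For example, a posted-price mechanism with $\rho^{0.99}$ price vectors is only a constant factor better in the worst case than one with static prices.

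For static prices, the impossibility does not need an adversarial order.

**Theorem 1.2.** *There are arbitrarily large matroids with $\log n=\Theta(\log\rho)$ on which every $(k,1)$-rule is $O(k/\log n)$-competitive, and every $k$-link OCRS is $O(k/\log n)$-selectable, even in uniformly random order. Conversely, for $k\ge2$, every matroid has a $k$-link OCRS that is $\Omega(\min\{1,k/\log(2\rho)\})$-selectable against the almighty adversary.*

For $k=1$, this removes the $\log\log n$ factor from the bound of [FSZ21]. For general $k$, it shows that the chain length in [FSZ25] is necessary even when $x$ is known.

Our answer to the second question is partial. Call an element of $R(x)$ *safe* if it is accepted in every arrival order. The *average selectability* of an OCRS is the expected number of safe elements divided by $x(N)$.

**Theorem 1.3.** *Let $\gamma=1/(1+\mathrm e^{1-1/\mathrm e})$, so that $\gamma<0.3471<1/\mathrm e$.*

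1. *Every matroid and every $x\in P_M$ admit a one-link OCRS with average selectability at least $1/3$.*
2. *For every $\varepsilon>0$, there is an instance on which every one-link OCRS has average selectability at most $\gamma+\varepsilon$. On the same instance, every OCRS with a deterministic chain of any length is at most $(\gamma+\varepsilon)$-selectable against the almighty adversary.*

We do not determine the optimal selectability against the almighty adversary. Part 1 is not a per-element guarantee, and part 2 does not exclude reaching $1/\mathrm e$ with a random chain.

**Outline.** Section 2 defines our rules and proves the positive parts of Theorems 1.1 and 1.2, which are adaptations of known algorithms. Section 3 presents our main construction and derives the negative parts from two propositions. These are proved in Section 4. Section 5 proves Theorem 1.3.

## 2 Prophet Inequalities via Spanning Chains

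We write $r$ and $\operatorname{span}$ for the rank and span functions of $M$, and let $r(S\mid T)=r(S\cup T)-r(T)$. We assume that $M$ has no loops.

A *spanning chain of length $k$* is a sequence $N=C_0\supseteq C_1\supseteq\dots\supseteq C_k=\emptyset$. Its $i$-th *layer* is $C_i\setminus C_{i+1}$, and $M_i$ denotes the matroid obtained by restricting $M$ to $C_i$ and contracting $C_{i+1}$. A union of independent sets of the matroids $M_i$ is independent in $M$.

> **GreedySelectionRule** [FSZ21]. When an element of layer $i$ is offered, accept it if and only if it is independent in $M_i$ together with the previously accepted elements of that layer.

**Definition 2.1 ($(k,u)$-rule).** Before any arrival, the rule draws a spanning chain of length at most $k$ and a price vector in $[0,\infty]^N$. Between arrivals it may replace the price vector, at most $u-1$ times in total, based on everything it has seen. An arriving element *passes* if its value exceeds its current price. The price vector also specifies, for each element, whether a tie passes. Passing elements are offered to GreedySelectionRule.

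**Definition 2.2 ($k$-link OCRS).** Independently of $R(x)$, the scheme draws a spanning chain of length at most $k$ and a set of *kept* elements. The kept elements of $R(x)$ are offered to GreedySelectionRule.

We repeatedly use the following basic property of the greedy algorithm.

**Observation 2.3.** *An offered element $e$ of layer $i$ is rejected if and only if it is spanned in $M$ by $C_{i+1}$ together with the previously offered elements of layer $i$.*

The next lemma is the construction of [FSZ21], with convenient constants.

**Lemma 2.4.** *For every $x\in P_M$, there is a spanning chain with $r(C_{i+1})\le r(C_i)/2$ in which every element $e$ of layer $i$ obeys*
$$\Pr[e\in\operatorname{span}((R(x/4)\cap C_i)\cup C_{i+1})]\le1/2.$$

*Proof.* Given $C_i$, let $R=R(x/4)\cap C_i$. Start with $A=\emptyset$, and repeatedly add to $A$ an element $e\in C_i\setminus A$ with $\Pr[e\in\operatorname{span}(R\cup A)]>1/2$. Let $C_{i+1}$ be the final set $A$.

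An addition that increases $r(A)$ increases $\mathbb E[r(A\mid R)]$ by less than $1/2$, and the other additions do not change it. Hence,
$$r(A)\le\mathbb E[r(R)]+\mathbb E[r(A\mid R)]\le r(C_i)/4+r(A)/2.\qquad\square$$

**Corollary 2.5.** *For $k\ge2$ and $d\ge1$, there is a $k$-link OCRS in which every $e\notin C_d$, conditioned on $e\in R(x)$, is safe with probability at least $1/(8\lceil d/(k-1)\rceil)$.*

*Proof.* Partition $\{0,\dots,d-1\}$ into $\lceil d/(k-1)\rceil$ intervals of size at most $k-1$, and pick one of them, say $\{s,\dots,t-1\}$, uniformly at random. Use the chain $(N,C_{s+1},\dots,C_t,\emptyset)$. Keep each element of $C_s\setminus C_t$ independently with probability $1/4$, and keep nothing else. By Lemma 2.4, a kept element of $R(x)$ is safe with probability at least $1/2$. $\square$

Since $C_d=\emptyset$ for $d>\log_2\rho$, this proves the positive part of Theorem 1.2.

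*Proof of the guarantee in Theorem 1.1.* Let $\mathrm{OPT}_u$ be the expected maximum value of an independent set of size at most $u$. Run the algorithm of [KW12] on the truncation of $M$ to rank $u$. It earns at least $\mathrm{OPT}_u/2$, and its prices depend only on the accepted set. If we omit the price change after the $u$-th acceptance, which can only add value, we get a $(1,u)$-rule. It remains to handle the rest of $\mathrm{OPT}$.

Suppose first that $k\ge2$. Let $x_e$ be the probability that $e$ belongs to the optimal set, and let $d=\lceil\log_2(2\rho/u)\rceil$. Since $r(C_d)\le u$, the elements of $C_d$ contribute at most $\mathrm{OPT}_u$ to $\mathrm{OPT}$.

Apply Corollary 2.5, pricing each kept element at its top $x_e$-quantile (with random tie-breaking) and every other element at $\infty$. Given that $e$ passes, whether it is safe does not depend on its value. Moreover, the contribution of $e$ to $\mathrm{OPT}$ is at most the contribution of its top $x_e$-quantile. This $(k,1)$-rule therefore earns an $\Omega(\min\{1,k/d\})$ fraction of $\mathrm{OPT}-\mathrm{OPT}_u$.

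Suppose now that $k=1$. Let $r_t$ be the rank of the elements of value at least $t$. Then
$$\mathrm{OPT}=\int_0^\infty\mathbb E[r_t]\,dt,\qquad \mathrm{OPT}_u=\int_0^\infty\mathbb E[\min\{r_t,u\}]\,dt,$$
and the uniform price $t$ earns at least $t\,\mathbb E[r_t]$.

Scan the elements in a fixed order until those of value at least $t$ reach rank $u$. The unscanned elements then add at most $\mathbb E[r_t]$ to the rank in expectation. Thus,
$$\mathbb E[r_t]\le\mathbb E[\min\{r_t,u\}]+\Pr[r_t\ge u]\cdot\mathbb E[r_t].$$
For $t\ge4\,\mathrm{OPT}_u/u$, Markov's inequality gives $\Pr[r_t\ge u]\le1/4$, so these values of $t$ contribute at most $\frac43\mathrm{OPT}_u$ to $\mathrm{OPT}$. The values $t\le\mathrm{OPT}_u/\rho$ contribute at most $\mathrm{OPT}_u$. Hence,
$$\mathrm{OPT}\le\tfrac73\,\mathrm{OPT}_u+\ln(4\rho/u)\cdot\sup_t\,t\,\mathbb E[r_t].\qquad\square$$

## 3 A Matroid That Requires Long Chains

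As in the hat graph of [BIKK18] and the lower bound of [FSZ21], we let cheap elements span expensive ones. We use classes of geometrically growing sizes and equal total value. Each class consists of groups, and accepting two elements of one group uses up a dimension of the more valuable classes.

The obstacle is that a rule can thin the classes. Thinning by a factor $\lambda$ reduces the number of pairs by $\lambda^2$. If each class only threatened the next one, adjacent classes would have to differ in size by a super-constant factor, leaving room for only $o(\log\rho)$ classes.

We overcome this by making every group a binary tree. Two leaves that are close in the tree use up a dimension of a class that is far away. Each class then threatens all more valuable classes at once, and a constant growth factor suffices.

### 3.1 The Construction

Fix integers $L,u\ge1$. For $j\in[L]$, let $n_j=u\cdot8^j$ and $q_j=n_1+\dots+n_j$.

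> **TreeInstance$(L,u)$**
>
> - Class $j\in[L]$ consists of $n_j$ *groups*. Each of them is a complete binary tree of height $j$, whose $2^j$ leaves are elements. The children of a node $v$ are denoted by $v0$ and $v1$.
> - Each group $g$ has its own unit vector $b_g\in\mathbb R^{q_L}$. Let $Q_j$ be the span of the vectors $b_g$ of classes $1,\dots,j$, and let $Q_0=\{0\}$.
> - Each node $v$ of height $h\ge1$ has a vector $z_v\in Q_{h-1}$. All coordinates of these vectors within their subspaces are algebraically independent over $\mathbb Q$.
> - A leaf $e$ of group $g$ is represented by $b_g+\sum_v z_v$, where the sum ranges over the nodes $v$ such that $e$ is a leaf of the subtree of $v1$.
> - Independently, each element of class $j$ is *active* with probability $2^{-j}$. It then has value $1/n_j$, and otherwise it has value $0$.

An element of group $g$ in class $j$ equals $b_g$ modulo $Q_{j-1}$. Hence, picking one element from each group gives a basis, and the rank is $q_L\le\frac87u8^L$. Every group contains an active element with probability at least $1-1/\mathrm e$, so
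$$\mathrm{OPT}\ge(1-1/\mathrm e)L.\tag{1}$$

We say that a set of elements *splits* a node $v$ if it contains a leaf of the subtree of $v0$ and a leaf of the subtree of $v1$.

**Lemma 3.1.** *If a set splits at least $q_{h-1}$ nodes of height $h\ge2$, then it spans all elements of classes $1,\dots,h-1$.*

*Proof.* Take $q_{h-1}$ split nodes. For each such node $v$, the difference of two leaves witnessing the split is $z_v+w_v\in Q_{h-1}$, where $w_v$ is an integer combination of vectors of nodes of smaller height.

The determinant of these differences is an integer polynomial in the coordinates of the node vectors. It is not the zero polynomial, as one sees by setting the vectors of smaller height to zero. By algebraic independence, the differences span $Q_{h-1}$, which contains all elements of classes $1,\dots,h-1$. $\square$

### 3.2 The Resulting Bounds

The following propositions say that each layer of a chain is worth only a constant.

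**Proposition 3.2.** *Let the elements of TreeInstance$(L,u)$ arrive class by class in the order $L,L-1,\dots,1$, with the elements of each group arriving consecutively. Then every $(k,u)$-rule earns at most $22k$ in expectation.*

**Proposition 3.3.** *If the elements of TreeInstance$(L,1)$ arrive in uniformly random order, then every $(k,1)$-rule earns at most $26k$ in expectation.*

*Proof of the impossibility in Theorem 1.1.* Let $L=\lfloor\log_8(\rho/(2u))\rfloor$. If $L<1$, there is nothing to prove. Otherwise, add coloops of value zero to TreeInstance$(L,u)$ until the rank is $\rho$, and let them arrive last. By (1) and Proposition 3.2, no $(k,u)$-rule is better than $35k/L$-competitive. $\square$

*Proof of the impossibility in Theorem 1.2.* In TreeInstance$(L,1)$, we have $n=\sum_j16^j$, so both $\log n$ and $\log\rho$ are $\Theta(L)$. The claim about rules follows from (1) and Proposition 3.3.

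The vector $x$ of activation probabilities lies in $P_M$, because it gives the marginals of a uniformly random choice of one leaf per group. A $c$-selectable $k$-link OCRS for $x$ yields a $(k,1)$-rule that earns at least $cL$. Hence, $c\le26k/L$. $\square$

## 4 Bounding the Value of a Layer

In this section, we prove Propositions 3.2 and 3.3. We condition on the internal randomness of the rule, which fixes its chain, and consider a single layer.

Suppose that some elements of this layer are declared *open*. For a node $v$ of class $j$, let $m_v$ be $2^{-j}$ times the number of open leaves in its subtree. Define
$$\lambda_j=\frac1{n_j}\sum_{v\text{ a root of class }j}m_v,\qquad\qquad W_h=\sum_{v\text{ of height }h}m_{v0}\,m_{v1}.$$
Thus, $\lambda_j\le1$ is the expected total value of the open elements of class $j$. The quantity $W_h$ measures how many nodes of height $h$ we expect to be split. Notice that $W_h$ involves only the classes $h,\dots,L$.

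The next lemma is deterministic. It says that if there are few splits above height $i$, then the open value decays geometrically from class $i$ onward.

**Lemma 4.1.** *Let $i\in[L]$ and $T\in(0,1]$, and suppose that $W_h\le8n_h/T^2$ for every $h>i$. Then, for every $j\ge i$,*
$$\lambda_j\le\frac5T\cdot2^{-\lfloor(j-i)/2\rfloor}.$$

*Proof.* Let $\Delta=\lfloor(j-i)/2\rfloor$ and $h=j-\Delta\ge i$. Let $\Sigma_t$ be the sum of $m_v^2$ over the nodes of class $j$ that have height $t$.

Class $j$ has $n_j2^\Delta$ nodes of height $h$, and their values $m_v$ sum to $\lambda_jn_j$. By the Cauchy–Schwarz inequality,
$$\Sigma_h\ge\lambda_j^2n_j2^{-\Delta}.$$

On the other hand, $m_v^2=m_{v0}^2+m_{v1}^2+2m_{v0}m_{v1}$, and $m_v\le2^{i-j}$ for nodes of height $i$. Hence,
$$\Sigma_h\le\Sigma_i+2\sum_{t=i+1}^hW_t\le2^{i-j}\lambda_jn_j+\frac{16}{T^2}\cdot\frac87n_h\le2^{-2\Delta}\lambda_jn_j+\frac{19}{T^2}\,8^{-\Delta}n_j.$$

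Combining the two bounds, the number $\xi=\lambda_jT2^\Delta$ obeys $\xi^2\le T\xi+19\le\xi+19$. This implies $\xi<5$. $\square$

### 4.1 Proof of Proposition 3.2

Call a group *interrupted* if the prices change between the arrivals of its first and last elements. Fewer than $u$ groups are interrupted.

We first bound the value of these groups. If $N_g$ is the number of active elements in group $g$, then $\mathbb E[N_g^2]\le2$. By the Cauchy–Schwarz and Jensen inequalities, the interrupted groups of class $j$ contain at most $\sqrt{2un_j}$ active elements in expectation. The expected total value of all interrupted groups is therefore at most
$$\sum_j\sqrt{2\cdot8^{-j}}<1.$$
It remains to show that each layer earns at most $21$ from the uninterrupted groups.

Declare an element of the layer *open* if, when active, it would pass under the prices in force just before the first element of its group arrives. The open elements of a group are thus determined before any of its values is revealed. In an uninterrupted group, every open active element passes.

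For $h\ge2$, let $X_h$ be the number of groups in which the open active elements split some node of height $h$. Let $\mathcal F_h$ be the event that $W_h\ge8n_h$ but $X_h<n_h/6$.

**Lemma 4.2.** *It holds that $\Pr[\mathcal F_h]\le\mathrm e^{-n_h/3}$.*

*Proof.* Condition on the history before a group $g$, and let $W_{h,g}\le1$ be the contribution of $g$ to $W_h$. A node $v$ of $g$ is split with probability at least
$$(1-\mathrm e^{-m_{v0}})(1-\mathrm e^{-m_{v1}})\ge m_{v0}m_{v1}/4,$$
and different nodes of the same height are split independently. Hence, the indicator $Y_g$ that $g$ is counted by $X_h$ has conditional mean at least $1-\mathrm e^{-W_{h,g}/4}\ge W_{h,g}/8$.

It follows that the conditional mean of $\exp(-Y_g+W_{h,g}/16)$ is at most $1$. Multiplying over the groups gives $\mathbb E[\exp(-X_h+W_h/16)]\le1$. On $\mathcal F_h$, the exponent exceeds $n_h/3$, so Markov's inequality proves the lemma. $\square$

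Let $H$ be the largest $h\ge2$ with $W_h\ge8n_h$, and let $H=1$ if there is none. The event $H>j$, as well as every event $\mathcal F_h$ with $h>j$, is determined before class $j$ starts to arrive. We bound the value of class $j$ separately in two cases.

**Case $j<H$.** Suppose that no $\mathcal F_h$ with $h>j$ occurs. Then $X_H\ge n_H/6\ge q_{H-1}+u$, where we use $q_{H-1}\le n_H/7$ and $u\le n_H/64$. Even without the interrupted groups, the elements offered in this layer before class $j$ split at least $q_{H-1}$ nodes of height $H$. By Lemma 3.1 and Observation 2.3, the layer accepts no element of class $j$.

Each class has expected total value $1$. Summed over $j$, this case therefore contributes at most
$$\sum_j\sum_{h>j}\Pr[\mathcal F_h]\le\sum_{h\ge2}(h-1)\,\mathrm e^{-8^h/3}<1.$$

**Case $j\ge H$.** The value accepted from uninterrupted groups is at most the value of the open active elements. The open elements of each group are determined before its values are revealed, so this case contributes at most $\mathbb E[\lambda_j\mathbf 1_{\{j\ge H\}}]$.

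By the choice of $H$, Lemma 4.1 applies to every outcome with $i=H$ and $T=1$. It gives
$$\sum_{j\ge H}\lambda_j\le5\cdot2\sum_{\Delta\ge0}2^{-\Delta}=20.$$

Each layer thus earns at most $21$, and the rule earns at most $21k+1\le22k$. $\square$

### 4.2 Proof of Proposition 3.3

Now the prices are fixed, and we declare an element of the layer *open* if it passes when active. We realize the random order by independent uniform arrival times in $[0,1]$. Define
$$T_i=\min\Big\{1,\ \min_{i<h\le L}\sqrt{8n_h/W_h}\Big\},$$
where terms with $W_h=0$ are ignored. Then $0<T_1\le\dots\le T_L=1$.

We first show that class $i$ earns little after time $T_i$. Suppose that $T_i<1$, and let $h>i$ attain the minimum. The number of nodes of height $h$ that are split by open active elements before time $T_i$ is a sum of independent indicators. Its mean $\mu$ is at least $T_i^2W_h/4=2n_h$.

By Chebyshev's inequality, this number is smaller than $q_{h-1}\le\mu/2$ with probability at most $4/\mu\le2/n_h$. Otherwise, by Lemma 3.1 and Observation 2.3, the layer rejects every element of class $i$ that arrives after time $T_i$. These splits do not involve class $i$, so the layer earns at most $\lambda_iT_i+2/n_{i+1}$ from it. This bound also holds when $T_i=1$ (with $n_{L+1}=8^{L+1}$). The terms $2/n_{i+1}$ sum to less than $1$.

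It remains to bound $\sum_j\lambda_jT_j$. For an integer $s\ge0$, consider the interval of indices $j$ with $2^{-s-1}<T_j\le2^{-s}$, and let $i$ be its first index. Lemma 4.1 applies with this $i$ and $T=T_i$. Since $T_j\le2T_i$ and $\lambda_j\le1$, every $j$ in the interval obeys
$$\lambda_jT_j\le\min\{2^{-s},\ 10\cdot2^{-\lfloor(j-i)/2\rfloor}\}.$$
Summing over the interval gives at most $2(s+5.25)2^{-s}$, and summing over $s$ gives at most $25$. Each layer therefore earns at most $26$. $\square$

## 5 Selectability with a Deterministic Chain

In this section, we prove Theorem 1.3.

### 5.1 Subsampling Achieves One Third on Average

For $y\in\mathbb R_{\ge0}^N$, let $R_y$ contain each element $e$ independently with probability $1-\mathrm e^{-y_e}$. For $D\subseteq N$, define
$$G^D(y)=\mathbb E[r(R_y\cup D)],\qquad f_e^D(y)=\Pr[e\notin\operatorname{span}(R_y\cup D)],\qquad K^D(y)=\sum_ey_ef_e^D(y).$$
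We omit $D$ when it is empty. Notice that $\partial G^D/\partial y_e=f_e^D$.

If $y\le x$, we can keep each $e$ independently with probability $(1-\mathrm e^{-y_e})/x_e\le1$ (discarding $e$ if $x_e=0$). The offered set is then distributed as $R_y$. With the one-link chain, $e$ is safe with probability
$$(1-\mathrm e^{-y_e})\Pr[e\notin\operatorname{span}(R_y\setminus\{e\})]=(\mathrm e^{y_e}-1)f_e(y)\ge y_ef_e(y).$$
Thus, it suffices to show that $V=\max_{0\le y\le x}K(y)$ is at least $x(N)/3$.

Our tool is a classical inequality from reliability theory, due in essence to Birnbaum, Esary, and Marshall [BEM66]. We include a proof for completeness. Let $\eta(t)=t\ln(1/t)$, with $\eta(0)=0$.

**Lemma 5.1.** *Let $\mathcal A\subseteq2^N$ be closed under taking subsets, and let $p(y)=\Pr[R_y\in\mathcal A]$. Then $-\sum_ey_e\,\partial p/\partial y_e\ge\eta(p)$.*

*Proof.* We use induction on $|N|$. The empty ground set is trivial, since then $p\in\{0,1\}$.

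Fix $e$, and let $\theta=\mathrm e^{-y_e}$. Let $p_0\ge p_1$ be the conditional probabilities of $\mathcal A$ given $e\notin R_y$ and $e\in R_y$, respectively. The term of $e$ equals $\eta(\theta)(p_0-p_1)$. By the induction hypothesis, the other terms sum to at least $\theta\eta(p_0)+(1-\theta)\eta(p_1)$.

The functional $\operatorname{Ent}(Z)=\eta(\mathbb E Z)-\mathbb E[\eta(Z)]$ is convex and positively homogeneous on non-negative random variables, and hence subadditive. It also vanishes on constants. Applying it to $Z=p_1+(p_0-p_1)\mathbf 1_{\{e\notin R_y\}}$ gives
$$\eta(p)-\theta\eta(p_0)-(1-\theta)\eta(p_1)\le(p_0-p_1)\eta(\theta),$$
as required. $\square$

**Lemma 5.2.** *If $f_e(y)\le1/\mathrm e$ for every $e\in D$, then $G^D(y)-G(y)\le K(y)-K^D(y)$.*

*Proof.* Add the elements of $D$ one by one, obtaining sets $\emptyset=D_0\subset D_1\subset\dots\subset D_s=D$. The difference $p_i=G^{D_i}-G^{D_{i-1}}$ is the probability that the $i$-th element is not spanned by $R_y\cup D_{i-1}$. Therefore, $p_i\le1/\mathrm e$, and Lemma 5.1 gives
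$$K^{D_{i-1}}-K^{D_i}=-\sum_ey_e\frac{\partial p_i}{\partial y_e}\ge\eta(p_i)\ge p_i.$$
Summing over $i$ proves the lemma. $\square$

*Proof of Theorem 1.3, part 1.* Let $y$ maximize $G(y)-y(N)/\mathrm e$ over $0\le y\le x$. By first-order optimality, $f_e(y)\ge1/\mathrm e$ whenever $y_e>0$, and $f_e(y)\le1/\mathrm e$ whenever $y_e<x_e$.

The first property gives $y(N)/\mathrm e\le K(y)\le V$. Since $K(\lambda y)\le\min\{\lambda y(N),V\}$ for $\lambda\in[0,1]$, we get
$$G(y)=\int_0^1K(\lambda y)\,\frac{d\lambda}\lambda\le\frac{y(N)}{\mathrm e}+V\int_{1/\mathrm e}^1\frac{d\lambda}\lambda\le2V.$$

Let $D=\{e:y_e<x_e\}$ and $F=\operatorname{span}(R_y\cup D)$. Since $x\in P_M$, we always have $x(N)\le r(F)+x(N\setminus F)$. Moreover, $x$ and $y$ agree outside $F$. Taking expectations and applying Lemma 5.2, whose hypothesis is the second property, yields
$$x(N)\le G^D(y)+K^D(y)\le G(y)+K(y)\le3V.\qquad\square$$

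### 5.2 A Barrier Below $1/\mathrm e$

Let $a=1/\mathrm e+\mathrm e^{-1/\mathrm e}$, so that $\gamma=1/(\mathrm ea)$. The function $\varphi(t)=t-1+\mathrm e^{-t}$ is convex and increasing on $[0,\infty)$, and $\varphi(1/\mathrm e)=a-1$.

Take $m$ groups of $m^2$ elements each, and let $\kappa=\lceil(a-1)m\rceil$. Let $g(S)$ be the number of groups that $S$ meets. We use the union of the corresponding partition matroid with a uniform matroid of rank $\kappa$. Its rank function is
$$r(S)=\min\{|S|,\ g(S)+\kappa\}.$$
Set $x_e=a/m^2$ for all $e$. Then $x\in P_M$, because $x(S)\le|S|$ and $x(S)\le a\,g(S)\le g(S)+\kappa$. All asymptotics below are for $m\to\infty$, uniformly over the choice of kept elements.

**Lemma 5.3.** *Fix any set of kept elements, and let $R$ be the set of kept elements of $R(x)$. The expected number of elements $e\in R$ with $e\notin\operatorname{span}(R\setminus\{e\})$ is at most $(1/\mathrm e+o(1))m$.*

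*Proof.* Fix $\delta>0$, and let $y_i\le a$ be the expected number of elements of $R$ in group $i$. If $\sum_iy_i\le(1/\mathrm e+\delta)m$, then this already bounds the expectation in question.

Otherwise, consider $\nu=|R|-g(R)$. It is a sum of $m$ independent terms of bounded variance. By convexity,
$$\mathbb E[\nu]=\sum_i\varphi(y_i)-o(m)\ge m\varphi(1/\mathrm e+\delta)-o(m)\ge\kappa+\Omega_\delta(m).$$
Hence, $\nu>\kappa$ with probability $1-o(1)$. In this event, every element of $R$ that shares its group with another element of $R$ is spanned by the rest of $R$.

A group contains exactly one element of $R$ with probability $y_i\mathrm e^{-y_i}+o(1)\le1/\mathrm e+o(1)$. The event $\nu\le\kappa$ contributes only $o(m)$, because the rank is $O(m)$. Since $\delta$ was arbitrary, the lemma follows. $\square$

*Proof of Theorem 1.3, part 2.* We have $x(N)=am$. Averaging Lemma 5.3 over the kept set shows that every one-link OCRS has average selectability at most $\gamma+o(1)$.

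Consider now a deterministic chain, and let $N\setminus C$ be its first non-empty layer. To attack a given element, the adversary lets it arrive last, so that it is accepted only if it is safe. There are two cases.

- **$C$ is independent.** Then $|C|\le m+\kappa$, so $x(N\setminus C)=am-o(1)$. Contracting $C$ can only increase spans. By Lemma 5.3, the layer has at most $(1/\mathrm e+o(1))m$ safe elements in expectation. Some element of the layer therefore has selectability at most $\gamma+o(1)$.
- **$C$ is dependent.** Then $r(C)=g(C)+\kappa$. Take a group that is not contained in $C$. If it meets $C$, then its remaining elements are spanned by $C$ and are never accepted. Otherwise, its elements are parallel after contracting $C$, so an element is safe only if it is the only offered element of the group. The group then has at most $1/\mathrm e+o(1)$ safe elements in expectation, while its $x$-mass is $a$. Again, some element has selectability at most $\gamma+o(1)$.

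Taking $m$ large enough completes the proof. $\square$
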